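\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}[1]{\frac{\mathrm{d}#1}{2\pi\mathrm{i}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A determinant identity for contour integral matrices\\ with a non-analytic weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\det(U+M)$ for the matrices
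$U(i,j)=\frac1{2\pi\mathrm i}\oint_\rC\frac{\prod_{\ell<i}(v-\beta_\ell)}{\prod_{\ell\le j}(v-\beta_\ell)}\,p_i\varphi f_j\,\mathrm dv$
and $M(i,j)=\frac1{2\pi\mathrm i}\int_\Gamma q_ig_j\,\mathrm du$.
Liu and Tripathi (2026) gave a Fredholm determinant formula when $\varphi=1$ and $p_i,f_j$ are analytic inside $\rC$. In that case $U$ is triangular, and their kernel involves a solution $H$ of a system of integral equations. We prove a formula for every smooth invertible weight $\varphi$, of any winding number. All functions may be matrix-valued, and the $f_j$ may switch from being analytic inside $\rC$ to being analytic outside. The kernel is explicit: it requires no auxiliary equation, matrix inversion, or factorization of $\varphi$.

The identity contains both the Liu--Tripathi identity and the block Borodin--Okounkov--Geronimo--Case identity. It gives a closed formula for $H$, and a double contour integral kernel for the tilted Toeplitz minors of Petrov (2026) with zero-free analytic tilts. We apply it to a strong Szeg\H{o} theorem for determinants with rough variable coefficients, and to inhomogeneous last passage percolation.
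\end{abstract}

\section{Introduction}

Liu and Tripathi \cite{LT}, extending a result of Baik, Liao, and Liu \cite{BLL}, recently converted into Fredholm determinants a family of finite determinants that occur in exclusion processes and in directed last passage percolation (DLPP). To recall their result, fix a smooth, positively oriented simple closed contour $\rC$, points $\beta_1,\ldots,\beta_n$ inside it (repetitions are allowed), and a second contour $\Gamma$. Write
\[
D_k(v)=v-\beta_k,\qquad \omega_k=D_1\cdots D_k,\qquad \omega_0=1,\qquad \av{h}=\oint_\rC h(v)\dd v .
\]
We call a function \emph{interior analytic} if it is analytic near the closed interior of $\rC$, and \emph{exterior analytic} if it is analytic near the closed exterior, including $\infty$.

\begin{prop}[{\cite[Theorem 1.2]{LT}}]\label{prop:LT}
Let $p_i,f_i$ be interior analytic scalar functions with $p_i(\beta_i)=f_i(\beta_i)=1$, and let each $p_i$ be free of zeros. Let $q_i,g_i$ be continuous and square integrable on $\Gamma$. If $H(v,u)$ is interior analytic in $v$ and
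\begin{equation}\label{eq:Heq}
\av{H(\cdot,u)f_j/\omega_j}=g_j(u),\qquad 1\le j\le n,
\end{equation}
then $\det\big[\av{\omega_{i-1}p_if_j/\omega_j}+\int_\Gamma q_ig_j\dd u\big]_{i,j=1}^n=\det(\rI+K_\Gamma)$, where $K_\Gamma$ acts on $L^2(\Gamma,\mathrm du/2\pi\mathrm i)$ with kernel
\begin{equation}\label{eq:KGamma}
K_\Gamma(u_1,u_2)=\sum_{\ell=1}^n\oint_{\rC_1}\dd{v_1}\cdots\oint_{\rC_\ell}\dd{v_\ell}\,
\frac{H(v_1,u_1)\,\phi_1(v_1)\cdots\phi_\ell(v_\ell)}{\prod_{k=1}^{\ell-1}(v_k-v_{k+1})}\,q_\ell(u_2).
\end{equation}
Here $\phi_k=p_{k-1}p_k^{-1}/D_k$ with $p_0=1$, and $\rC_1,\ldots,\rC_n$ surround all the $\beta_i$, each contour lying inside the preceding one.
\end{prop}

This identity has two limitations. It depends on the first matrix being triangular, which fails once the integrand has further singularities inside $\rC$. It also depends on $H$, for which \cite{LT} gives a closed formula only for one family of rational $f_j,g_j$.

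For non-triangular matrices the model result is the Borodin--Okounkov--Geronimo--Case (BOGC) identity for Toeplitz determinants \cite{GC,BO,BaW}. Motivated by \cite{BLL,LT}, Petrov \cite{Pet} extended it to the tilted minors $\det[(\theta_i\xi_j\varphi)_{i-j}]$, where $\xi_j$ and $\theta_i$ are analytic inside and outside the unit circle respectively, and the outer subscript denotes a Fourier coefficient. His formula contains the determinant and the inverse of an $n\times n$ Gram matrix. When $\varphi=1$, that Gram matrix is the tilted matrix itself.

In this paper we prove one explicit identity that covers both kinds of determinants. Fix integers $d\ge1$ and $0\le b\le n$. From now on $p_i,f_j,q_i,g_j,\varphi$ take values in the $d\times d$ matrices, and we assume the following.
\begin{enumerate}[({A}1)]
\item The functions $p_1,\ldots,p_n$ and $f_1,\ldots,f_b$ are interior analytic, with $p_i(\beta_i)=\rI$ and $f_j(\beta_j)=\rI$. The functions $f_{b+1},\ldots,f_n$ are exterior analytic, with $f_j(\infty)=\rI$.
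\item The weight $\varphi:\rC\to GL_d(\bC)$ is smooth.
\item The functions $q_i,g_j$ are square integrable on $(\Gamma,|\mathrm du|)$.
\end{enumerate}
Let $\cE=(\bC^d)^n$ and $\cH=L^2(\rC;\bC^d)$. For $y\in\cH$, let $\Pi_+y$ be the boundary value of $\oint_\rC\frac{y(w)}{w-v}\dd w$ from inside $\rC$, and $\Pi_-y$ that of $\oint_\rC\frac{y(w)}{v-w}\dd w$ from outside. These are complementary bounded projections, and we denote their ranges by $\cH_\pm$. Functions are identified with multiplication operators.

\begin{defn}\label{def:ops}
Define operators $\rho_i$ and $\sigma_j$ by
\begin{align*}
\rho_iy&=\big(y-\av{p_iy/D_i}\big)/D_i&&\text{on }\cH_-,\quad 1\le i\le n,\\
\sigma_jy&=\big(y-f_j\,y(\beta_j)\big)/D_j&&\text{on }\cH_+,\quad 1\le j\le b,\\
\sigma_jy&=D_jy-f_j\av{y}&&\text{on }\cH_-,\quad b<j\le n.
\end{align*}
The row operators $R:\cH\to\cH$ and $W:\cE\to\cH$ are
\[
R=\Pi_++\rho_1\cdots\rho_n\Pi_-,\qquad Wc=\sum_{\ell=1}^n\rho_1\cdots\rho_{\ell-1}(c_\ell/D_\ell).
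\]
The column operators $S:\cH\to\cH$ and $V:\cH\to\cE$ are
\[
S=(\sigma_1\cdots\sigma_b\Pi_++\sigma_n\cdots\sigma_{b+1}\Pi_-)\,\omega_b,\qquad
(Vy)_j=\begin{cases}(\sigma_{j+1}\cdots\sigma_b\Pi_+\omega_by)(\beta_j),&j\le b,\\
\av{\sigma_{j-1}\cdots\sigma_{b+1}\Pi_-\omega_by},&j>b.\end{cases}
\]
Empty products are the identity. Finally, $K_1:L^2(\Gamma;\bC^d)\to\cE$ and $K_2:\cE\to L^2(\Gamma;\bC^d)$ are given by $(K_1h)_i=\int_\Gamma q_ih\dd u$ and $K_2c=\sum_jg_jc_j$.
\end{defn}

Let $\kappa$ be the winding number of $\det\varphi$. Choose a point $\beta_*$ inside $\rC$, write $\det\varphi=(v-\beta_*)^\kappa e^{h}$ with $h$ smooth, and set
\begin{equation}\label{eq:G}
G(\varphi)=(-1)^{n\kappa}\exp\sum_{i=1}^n\av{h/D_i}.
\end{equation}
This does not depend on the branch of $h$. It does not depend on $\beta_*$ either, since $\log\frac{v-\beta_*}{v-\beta_*'}$ is exterior analytic and vanishes at $\infty$. We can now state our main result.

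\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A3)}. Then
\begin{equation}\label{eq:main}
\det\left[\oint_\rC\frac{\prod_{\ell=1}^{i-1}(v-\beta_\ell)}{\prod_{\ell=1}^{j}(v-\beta_\ell)}\,p_i(v)\varphi(v)f_j(v)\dd v+\int_\Gamma q_i(u)g_j(u)\dd u\right]_{i,j=1}^n=G(\varphi)\det(\rI+K),
\end{equation}
where $K$ is the trace class operator on $L^2(\Gamma;\bC^d)\oplus\cH$ given by
\begin{equation}\label{eq:K}
K=\begin{pmatrix}K_2V\varphi^{-1}WK_1&K_2V\varphi^{-1}R\\[2pt] \varphi S\varphi^{-1}WK_1&\varphi S\varphi^{-1}R-\rI\end{pmatrix}.
\end{equation}
\end{thm}

We write $U+M$ for the $nd\times nd$ matrix in \eqref{eq:main}, with $U$ the integral over $\rC$.

\begin{rmk}
The matrix $U$ need not be triangular, or even invertible. The weight need not have a canonical Wiener--Hopf factorization, and $\det p_i$, $\det f_j$ may have zeros. The values normalized to $\rI$ in \textup{(A1)} only need to be invertible, since they can be factored out of the block rows and columns. The contour $\Gamma$ enters only through $M=K_1K_2$, so it can be replaced by any measure space.
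\end{rmk}

\begin{rmk}
The proof uses Jacobi's complementary minor identity, as do B\"ottcher and Widom \cite{BoW} for Toeplitz determinants and Petrov \cite{Pet} for tilted minors. Toeplitz determinants with nonzero winding number are treated in \cite{BoW,CP}, and constants of the type \eqref{eq:G} appear in \cite{CP}. The operator $W$ is a form of the inverse found in \cite[Proposition 3.1]{LT}. The new ingredient is Proposition \ref{prop:inverse}, which completes the rows and the columns separately to explicitly invertible operators on $\cH$. This allows an arbitrary weight to be placed between them.
\end{rmk}

We will use some standard properties of $\Pi_\pm$ repeatedly. Interior analytic functions preserve $\cH_+$ and exterior analytic functions preserve $\cH_-$. Hence
\begin{equation}\label{eq:absorb}
\Pi_-c\,\Pi_-=\Pi_-c\quad(c\text{ interior analytic}),\qquad \Pi_-c\,\Pi_-=c\,\Pi_-\quad(c\text{ exterior analytic}).
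\end{equation}
For $x\in\cH_+$ we have $\av x=0$ and $\Pi_-(x/D_k)=x(\beta_k)/D_k$. For $x\in\cH_-$ we have $\Pi_-(D_kx)=D_kx-\av x$, and $\av{cx}=c(\infty)\av x$ if $c$ is exterior analytic. In particular, the operators $\rho_i,\sigma_j$ do map the stated spaces to themselves. The next lemma turns their products into iterated Cauchy integrals.

\begin{lm}\label{lm:factor}
If $p_i$, respectively $f_j$, is invertible on the closed region where \textup{(A1)} requires it to be analytic, then
\[
\rho_i=\Pi_-D_i^{-1}p_i^{-1}\,\Pi_-p_i,\qquad
\sigma_j=f_j\,\Pi_+D_j^{-1}f_j^{-1}\quad(j\le b),\qquad
\sigma_j=f_j\,\Pi_-D_jf_j^{-1}\quad(j>b).
\]
\end{lm}
\begin{proof}
For $y\in\cH_-$, write $\Pi_-p_iy=p_iy-x$, where $x=\Pi_+p_iy$ satisfies $x(\beta_i)=\av{p_iy/D_i}$. Then $\Pi_-D_i^{-1}p_i^{-1}(p_iy-x)=(y-x(\beta_i))/D_i$. For the other two formulas, apply the properties above to $x=f_j^{-1}y$.
\end{proof}

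\subsection{Two specializations}

We now take $\varphi=\rI$ and consider the extreme values $b=n$ and $b=0$.

\subsubsection{The triangular case and a closed formula for $H$}

\begin{thm}\label{thm:tri}
Assume \textup{(A1)} and \textup{(A3)} with $b=n$, and let $\varphi=\rI$.
\begin{enumerate}[(i)]
\item We have $\det(U+M)=\det(\rI+K_2VWK_1)$.
\item Suppose that every $p_i$ is invertible on the closed interior of $\rC$. For any interior analytic matrix solution $H$ of \eqref{eq:Heq}, the kernel of $K_2VWK_1$ is \eqref{eq:KGamma}, with the factors in the order written.
\item Suppose that every $f_j$ is invertible on the closed interior of $\rC$, and put $\psi_k=f_k^{-1}f_{k+1}/D_k$ with $f_{n+1}=\rI$. Then
\begin{equation}\label{eq:H}
H(v,u)=\omega_n(v)\sum_{j=1}^ng_j(u)\oint_{\rC'_j}\dd{w_j}\cdots\oint_{\rC'_n}\dd{w_n}\,
\frac{\psi_j(w_j)\cdots\psi_n(w_n)}{(v-w_n)\prod_{k=j}^{n-1}(w_{k+1}-w_k)}
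\end{equation}
extends to a polynomial in $v$ and solves \eqref{eq:Heq}. The contours $\rC'_1,\ldots,\rC'_n$ lie inside $\rC$ and surround all the $\beta_i$. Each lies outside the preceding one, and $v$ is outside $\rC_n'$.
\end{enumerate}
\end{thm}

For $d=1$, parts (i) and (ii) give Proposition \ref{prop:LT}. Part (iii) supplies $H$ for arbitrary $g_j$ and arbitrary zero-free $f_j$.

\subsubsection{A double contour integral kernel for tilted Toeplitz minors}

Let $\rC$ be the unit circle. Put $T_\pm(a)=\Pi_\pm a|_{\cH_\pm}$, and let $E(a)=\det\big(T_+(a)T_+(a^{-1})\big)$ be the Szeg\H{o}--Widom constant. For scalar $a$ of winding number zero, $E(a)=\exp\sum_{k\ge1}k(\log a)_k(\log a)_{-k}$.

Take $b=0$, and let $p_i^{\pm1}$ be interior analytic and $f_j^{\pm1}$ exterior analytic. Assume that $p_nf_n=\tilde f\tilde p$, with $\tilde p^{\pm1}$ interior analytic and $\tilde f^{\pm1}$ exterior analytic. For $d=1$ this is automatic, with $\tilde p=p_n$ and $\tilde f=f_n$. With $p_0=f_0=\rI$, define
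\[
A_{-j}=\frac{\omega_n}{\omega_j}\,\tilde pf_n^{-1}f_j,\qquad A_i=\frac{\omega_n}{\omega_i}\,\tilde pf_n^{-1}p_i^{-1},\qquad 0\le i,j\le n-1.
\]
Let $\cI$ consist of $0$, the indices $-j$ with $f_j\ne f_{j+1}$, and the indices $i$ for which $p_ip_{i+1}^{-1}$ is not constant, where $1\le i,j\le n-1$.

\begin{thm}\label{thm:tilted}
Under these assumptions and \textup{(A1)},
\begin{equation}\label{eq:tilted}
\det\big[\av{\omega_{i-1}p_if_j/\omega_j}\big]_{i,j=1}^n=E(p_nf_n)\det(\rI-\mathsf K)_{\ell^2(\cI\times\mathbb Z_{\ge0};\,\bC^d)},
\end{equation}
where
\begin{equation}\label{eq:ext}
\mathsf K(k,x;l,y)=\oint\dd z\oint\dd w\,\frac{A_k(z)^{-1}A_l(w)}{z-w}\,\frac{w^y}{z^{x+1}}.
\end{equation}
The contours are circles close to $\rC$, with $|z|>|w|$ if $k\ge l$ and $|z|<|w|$ if $k<l$. The determinant is taken after multiplying the kernel by $e^{\epsilon_kx-\epsilon_ly}$, where the $\epsilon_k>0$ are small and strictly increasing in $k$. This conjugation makes it trace class.
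\end{thm}

If all $\beta_i=0$ and $p_i,f_j$ do not depend on $i,j$, then $\cI=\{0\}$ and \eqref{eq:tilted} is the block BOGC identity of \cite{BaW}. If $d=1$, $\beta_i=0$, and $\varphi=\varphi_+\varphi_-$ is a Wiener--Hopf factorization, then $p_i=\xi_i\varphi_+$ and $f_j=\varphi_-\theta_j$ give, up to normalization, the transposed minors of \cite{Pet}. No Gram matrix remains, and the kernel has two integrations for every $n$. It has the form of the Schur process kernel of \cite{OR}. Our assumptions are stronger than those of \cite{Pet} in two respects: Petrov allows H\"older symbols, and he allows tilts with zeros, such as pure shifts.

\subsection{Applications}

The first application concerns the matrices of Proposition \ref{prop:LT} with a weight inserted. Here $\rC$ is the unit circle, $\beta_i=0$, and $b=n$. The norm $\|\cdot\|_\infty$ is the supremum of the operator norm on $\rC$.

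\begin{thm}\label{thm:szego}
Let $\varphi$ satisfy \textup{(A2)} with $\kappa=0$, and let the Fourier coefficients of $\varphi^{-1}$ be $O(r^{|k|})$ for some $r\in(0,1)$. For each $n$, let $p_i=p_i^{(n)}$ and $f_j=f_j^{(n)}$ satisfy \textup{(A1)} and have interior analytic inverses. Assume that there are constants $B$ and $1\le\vartheta<r^{-1/2}$ such that, for all large $n$ and all $i,j$,
\[
\|p_i^{\pm1}\|_\infty,\ \|f_j^{\pm1}\|_\infty\le B,\qquad \|p_ip_{i+1}^{-1}\|_\infty,\ \|f_j^{-1}f_{j+1}\|_\infty\le\vartheta .
\]
Assume also that there are interior analytic $p,f$ such that $p^{(n)}_{n+1-k}\to p$ and $f^{(n)}_k\to f$ uniformly on $\rC$, for each fixed $k\ge1$. Then
\begin{equation}\label{eq:szego}
\lim_{n\to\infty}e^{-n(\log\det\varphi)_0}\det\big[(p_i\varphi f_j)_{j-i}\big]_{i,j=1}^n=E(p\varphi f).
\end{equation}
\end{thm}

Thus the limit sees only the last row functions and the first column functions. The remaining ones may oscillate, or be random, within the stated bounds. The theorem applies, for instance, to $p_i=p(i/n,\cdot)$ and $f_j=f(j/n,\cdot)$ for invertible profiles that are merely continuous in the first variable. The known strong Szeg\H{o} theorems with variable coefficients \cite{MS,ES} allow symbols without this product structure, but require smoothness in the slow variable.

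The second application is to DLPP. Let the weights $w_{k,j}$ be independent exponential variables with rates $\beta_j-\alpha_k>0$. Fix integers $m>\lambda_1\ge\cdots\ge\lambda_n$. Let $\mathrm L_i$ be the largest weight of an up/right path that starts at one of the points $(\lambda_j+1,j)$ and ends at $(m,i)$. Put
\begin{equation}\label{eq:fLPP}
f_j(v)=\prod_{k=\lambda_j+1}^m\frac{\beta_j-\alpha_k}{v-\alpha_k}.
\end{equation}
By a result of Hong, Liu, and Tripathi, stated as \cite[Theorem 1.12]{LT}, the vector $(\mathrm L_1,\ldots,\mathrm L_n)$ has density
\begin{equation}\label{eq:density}
\det\left[\oint e^{x_i(z-\beta_i)}\frac{\omega_i(z)}{\omega_j(z)}f_j(z)\dd z\right]_{i,j=1}^n,\qquad 0\le x_1\le\cdots\le x_n,
\end{equation}
where the contour is a large circle. We take \eqref{eq:density} as given. It is used only in the next theorem.

\begin{thm}\label{thm:LPP}
Let $0\le t_1\le\cdots\le t_n$. Let $\rC$ and $\Gamma$ be positively oriented, with disjoint closed interiors, and let them surround $\beta_1,\ldots,\beta_n$ and $\alpha_{\lambda_n+1},\ldots,\alpha_m$ respectively. Then
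\[
\mathbb P(\mathrm L_1\le t_1,\ldots,\mathrm L_n\le t_n)=\det(\rI+K_\Gamma),
\]
where $K_\Gamma$ is given by \eqref{eq:KGamma} and \eqref{eq:H}, with $f_j$ as in \eqref{eq:fLPP}, $p_i(v)=e^{t_i(v-\beta_i)}$, $q_i=\omega_{i-1}p_i$, and $g_j=f_j/\omega_j$.
\end{thm}

The formula in \cite[Theorem 1.13]{LT} treats $t_1=\cdots=t_n$ and needs a separation condition, which forces $|\alpha_k-\alpha_l|<\beta_j-\alpha_l$ for all $j,k,l$. Theorem \ref{thm:LPP} holds for all positive rates.

Section \ref{sec:trace} shows that $K$ is trace class, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The two specializations are derived in Section \ref{sec:special} and the applications in Section \ref{sec:app}.

\section{The trace class property}\label{sec:trace}

Write $X\equiv X'$ if $X-X'$ is trace class. If $c$ is a smooth matrix function on $\rC$, then $\Pi_+c-c\,\Pi_+$ has the kernel $(c(w)-c(v))/(w-v)$. This kernel is smooth on $\rC\times\rC$, so $c\,\Pi_\pm\equiv\Pi_\pm c$. Set
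\[
R_0=\Pi_++\omega_n^{-1}\Pi_-,\qquad S_0=\Pi_++\Pi_-\omega_n .
\]
Each $\rho_i$ and $\sigma_j$ differs by a finite rank operator from multiplication by $D_i^{-1}$, $D_j^{-1}$, or $D_j$. Therefore $R\equiv R_0$ and
\[
S\equiv\omega_b^{-1}\Pi_+\omega_b+(\omega_n/\omega_b)\Pi_-\omega_b\equiv S_0 .
\]
Since $\omega_n$ is scalar, for every smooth $c$ we obtain
\begin{equation}\label{eq:ScR}
ScR\equiv S_0cR_0\equiv c\,(\Pi_++\Pi_-)=c .
\end{equation}
Taking $c=\varphi^{-1}$ shows that the lower right block of \eqref{eq:K} is trace class. The other three blocks factor through the finite-dimensional space $\cE$. Hence $K$ is trace class.

Below we use the usual properties of Fredholm determinants \cite{Sim}: multiplicativity, invariance under similarity, continuity in the trace norm $\|\cdot\|_1$, the formula for block triangular operators, and the identity $\det(\rI+XY)=\det(\rI+YX)$ for $X$ trace class and $Y$ bounded.

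\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin by factoring $U=P\varphi F$, where
\[
(Py)_i=\av{\omega_{i-1}p_iy},\qquad Fc=\sum_{j=1}^nf_jc_j/\omega_j .
\]
Extend these to operators $\bA:\cH\to\cE\oplus\cH$ and $\bB:\cE\oplus\cH\to\cH$ by
\[
\bA y=(Py,S_0y),\qquad \bB(c,y)=Fc+R_0y .
\]
Let $\bA_0,\bB_0$ be the same operators when all $p_i=f_j=\rI$.

\begin{prop}\label{prop:inverse}
We have $\bA_0=\bB_0^{-1}$. The operators $L_0=\bA\bB_0$ and $L_1=\bA_0\bB$ are finite rank perturbations of the identity, with determinant $1$. Moreover,
\begin{equation}\label{eq:inverses}
\bA^{-1}(c,y)=Wc+Ry,\qquad \bB^{-1}y=(Vy,Sy).
\end{equation}
\end{prop}

\begin{proof}
By Cauchy's theorem, $\av{\omega_{i-1}/\omega_j}=\delta_{ij}$ and $\av{\omega_{i-1}R_0y}=0$ for $1\le i,j\le n$. Also $S_0(c/\omega_j)=0$ for $c\in\bC^d$, and $S_0R_0=\rI$. Thus $\bA_0\bB_0=\rI$. If $S_0y=0$, then $y\in\cH_-$ and $\omega_ny\in\cH_+$. So $\omega_ny$ is a polynomial of degree less than $n$, and $y=\sum_jc_j/\omega_j$ for some $c\in\cE$. If in fact $\bA_0y=0$, then $c=0$. Hence $\bA_0$ is injective, and $\bA_0=\bB_0^{-1}$.

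The same relations give
\[
L_0=\begin{pmatrix}U_0&PR_0\\0&\rI\end{pmatrix},\qquad L_1=\begin{pmatrix}U_1&0\\S_0F&\rI\end{pmatrix},
\]
where $U_0(i,j)=\av{\omega_{i-1}p_i/\omega_j}$ and $U_1(i,j)=\av{\omega_{i-1}f_j/\omega_j}$. By (A1), both matrices have diagonal blocks $\rI$, and $U_0(i,j)=0$ for $i>j$. The block $U_1(i,j)$ vanishes if $j\le b$ and $i>j$, since the integrand is interior analytic. It vanishes if $j>b$ and $i<j$, since the integrand is exterior analytic and $O(v^{-2})$. So $U_1$ is the direct sum of an upper and a lower unitriangular matrix, and $\det L_0=\det L_1=1$. In particular $\bA$ and $\bB$ are invertible, and it suffices to check that \eqref{eq:inverses} gives right inverses.

We first consider $\bA$. For $k\le i$ set $\mu_{k,i}(y)=\av{D_k\cdots D_{i-1}p_iy}$, so that $(Py)_i=\mu_{1,i}(y)$. For $y\in\cH_-$ the definition of $\rho_k$ gives
\[
\mu_{k,i}(\rho_ky)=\mu_{k+1,i}(y)\quad(k<i),\qquad \mu_{i,i}(\rho_iy)=0 .
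\]
The first identity holds because the constant subtracted in $\rho_k$ contributes an interior analytic integrand. The second holds because $\av{p_i/D_i}=\rI$. Since $P$ vanishes on $\cH_+$, it follows that $PR=0$. It also follows that the $i$-th component of $P\rho_1\cdots\rho_{\ell-1}(c/D_\ell)$ is $0$ for $i<\ell$, and is $\mu_{\ell,i}(c/D_\ell)=\delta_{i\ell}c$ for $i\ge\ell$. Thus $PW=\rI$.

Next, $\Pi_-D_k\rho_k=\rI$ on $\cH_-$. By \eqref{eq:absorb}, $\Pi_-\omega_k\rho_1\cdots\rho_k=\rI$ on $\cH_-$ for every $k$. This gives $S_0R=\rI$ and
\[
S_0\,\rho_1\cdots\rho_{\ell-1}(c/D_\ell)=\Pi_-(D_{\ell+1}\cdots D_n\,c)=0 .
\]
Hence $S_0W=0$, and $\bA(Wc+Ry)=(c,y)$.

We now consider $\bB$. Given $y\in\cH$, set
\[
x_j=\sigma_{j+1}\cdots\sigma_b\Pi_+\omega_by\quad(0\le j\le b),\qquad x_j'=\sigma_j\cdots\sigma_{b+1}\Pi_-\omega_by\quad(b\le j\le n).
\]
The relations $x_{j-1}=\sigma_jx_j$ and $x_j'=\sigma_jx_{j-1}'$ can be written as
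\[
\frac{x_j}{\omega_j}-\frac{x_{j-1}}{\omega_{j-1}}=\frac{f_j}{\omega_j}(Vy)_j\quad(j\le b),\qquad
\frac{x'_{j-1}}{\omega_{j-1}}-\frac{x'_j}{\omega_j}=\frac{f_j}{\omega_j}(Vy)_j\quad(j>b).
\]
Sum these over $j$ and use $x_b+x_b'=\omega_by$ and $Sy=x_0+x_n'$. The result is a Newton-type interpolation formula,
\begin{equation}\label{eq:newton}
y=FVy+x_0+x_n'/\omega_n=FVy+R_0Sy .
\end{equation}
That is, $\bB(Vy,Sy)=y$.
\end{proof}

For a smooth invertible $\varphi$, define an operator on $\cE\oplus\cH$ by
\[
Y_0(\varphi)=(\rI\oplus\varphi)\,\bA_0\varphi^{-1}\bB_0 .
\]
By \eqref{eq:ScR}, $Y_0(\varphi)\equiv\rI$. This operator does not involve $p_i,f_j,q_i,g_j$.

\begin{lm}\label{lm:jacobi}
$\det(\rI+K)=\det Y_0(\varphi)\cdot\det(U+M)$.
\end{lm}
\begin{proof}
Let $\Phi=\rI\oplus\varphi$ and $Y=\Phi\,\bB^{-1}\varphi^{-1}\bA^{-1}$. By Proposition \ref{prop:inverse},
\[
Y=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix}
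=\begin{pmatrix}V\varphi^{-1}W&V\varphi^{-1}R\\ \varphi S\varphi^{-1}W&\varphi S\varphi^{-1}R\end{pmatrix}.
\]
The same proposition gives $Y=(\Phi L_1^{-1}\Phi^{-1})\,Y_0(\varphi)\,L_0^{-1}$, so $\det Y=\det Y_0(\varphi)$. The upper left block of $Y^{-1}=\bA\varphi\bB\Phi^{-1}$ is $P\varphi F=U$. Hence
\[
N=Y^{-1}(\rI\oplus0)+(M\oplus\rI)
\]
is block lower triangular, with diagonal blocks $U+M$ and $\rI$. Since $M=K_1K_2$,
\[
YN=\rI+\begin{pmatrix}Y_{11}K_1&Y_{12}\\Y_{21}K_1&Y_{22}-\rI\end{pmatrix}\begin{pmatrix}K_2&0\\0&\rI\end{pmatrix}.
\]
The first of the two matrix factors is trace class, and their product in the opposite order is $K$. Therefore $\det Y\cdot\det(U+M)=\det(YN)=\det(\rI+K)$.
\end{proof}

\begin{lm}\label{lm:const}
$\det Y_0(\varphi)=G(\varphi)^{-1}$.
\end{lm}
\begin{proof}
Since $\bA_0=\bB_0^{-1}$, we have
\[
Y_0(\varphi_1\varphi_2)=(\rI\oplus\varphi_1)\,Y_0(\varphi_2)\,(\rI\oplus\varphi_1)^{-1}\,Y_0(\varphi_1).
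\]
So $\det Y_0$ is multiplicative in $\varphi$, and so is $G$. Choose $\beta_*\notin\{\beta_1,\ldots,\beta_n\}$ and let $\varphi_*=\operatorname{diag}(v-\beta_*,1,\ldots,1)$. The loop $\varphi_*^{-\kappa}\varphi$ is contractible in $GL_d(\bC)$, because its determinant has winding number zero. Subdividing a smooth contraction writes it as a product of smooth loops uniformly close to $\rI$, and each of these has a smooth logarithm. It is therefore enough to treat $\varphi=e^{\chi}$, with $\chi$ a smooth matrix function, and $\varphi=\varphi_*$.

Let $\varphi=e^\chi$. Then $Y_0(\varphi)=e^{X_1}e^{-X_2}$, where $X_1=0\oplus\chi$ and $X_2=\bA_0\chi\bB_0$. By \eqref{eq:ScR}, $X_1\equiv X_2$. The logarithmic derivative of $\det(e^{tX_1}e^{-tX_2})$ is $\tr(X_1-X_2)$, so $\det Y_0(\varphi)=e^{\tr(X_1-X_2)}$. We compute this trace on $\cE\oplus\cH_+\oplus\cH_-$. The diagonal blocks of $X_2$ on $\cH_+$ and $\cH_-$ are $\Pi_+\chi\Pi_+$ and $\Pi_-\omega_n\chi\omega_n^{-1}\Pi_-=\Pi_-\chi\Pi_-$, the same as those of $X_1$. Its $i$-th diagonal block on $\cE$ is $\av{\chi/D_i}$. Hence $\tr(X_1-X_2)=-\sum_i\av{\tr\chi/D_i}$, which agrees with \eqref{eq:G}.

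For $\varphi=\varphi_*$ the coordinates decouple, and we may take $d=1$. Apply Lemma \ref{lm:jacobi} with $p_i=f_j=1$ and $q_i=g_j=0$. In this case $R=R_0$ and $S=S_0$ by Proposition \ref{prop:inverse}, and $U$ is triangular with $\det U=\prod_i(\beta_i-\beta_*)$. With $y_\pm=\Pi_\pm y$,
\[
\varphi_*^{-1}R_0y=\frac{y_+-y_+(\beta_*)}{v-\beta_*}+\frac{y_+(\beta_*)}{v-\beta_*}+\frac{y_-}{(v-\beta_*)\,\omega_n}.
\]
The operator $S_0$ fixes the first term, multiplies the second by $\omega_n(\beta_*)$, and multiplies the third by $\omega_n$. Thus
\[
\varphi_*S_0\varphi_*^{-1}R_0y=y+(\omega_n(\beta_*)-1)\,y_+(\beta_*).
\]
This rank one perturbation of the identity has determinant $\omega_n(\beta_*)=(-1)^n\det U\neq0$. Hence $\det Y_0(\varphi_*)=(-1)^n=G(\varphi_*)^{-1}$.
\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lm:jacobi} and \ref{lm:const}.\qed

\section{Proofs of the two specializations}\label{sec:special}

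\subsection{Proof of Theorem \ref{thm:tri}}

(i) For $y\in\cH_+$ we have $Ry=y$ and $y=\bB(0,y)$, so $Vy=0$ and $Sy=y$. As $\varphi=\rI$, the operator $K$ vanishes on $\cH_+$. Since $b=n$, we also have $\Pi_-S=\Pi_-S_0$. The relations $S_0W=0$ and $S_0R=\rI$ then give
\begin{equation}\label{eq:SW}
\Pi_-SW=0,\qquad \Pi_-(SR-\rI)=0 .
\end{equation}
So the range of $K$ lies in $L^2(\Gamma;\bC^d)\oplus\cH_+$. Consequently $K$ is block triangular, and its diagonal blocks on $\cH_\pm$ vanish. Since $G(\rI)=1$, Theorem \ref{thm:main} gives (i).

(ii) By \eqref{eq:newton} and \eqref{eq:SW}, $Wc-FVWc\in\cH_+$ for all $c\in\cE$. Hence \eqref{eq:Heq} implies
\[
\av{H(\cdot,u)Wc}=\av{H(\cdot,u)FVWc}=(K_2VWc)(u).
\]
Lemma \ref{lm:factor}, \eqref{eq:absorb}, and the identity $c_\ell/D_\ell=\Pi_-(D_\ell^{-1}p_\ell^{-1}c_\ell)$ give
\[
Wc=\sum_{\ell=1}^n\Pi_-\phi_1\Pi_-\phi_2\cdots\Pi_-\phi_\ell\,c_\ell .
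\]
The leftmost $\Pi_-$ can be dropped in $\av{H(\cdot,u)Wc}$, because $H$ is interior analytic. Write each remaining $\Pi_-$ as a Cauchy integral over the next inner contour, and take $c=K_1h$. This gives \eqref{eq:KGamma}.

(iii) For $x\in\cH_+$ we have $x(\beta_j)=\av{D_j^{-1}f_j^{-1}x}$. So Lemma \ref{lm:factor} yields
\[
(Vy)_j=\av{\psi_j\Pi_+\psi_{j+1}\Pi_+\cdots\psi_n\Pi_+\omega_ny}.
\]
Write each $\Pi_+$ as a Cauchy integral over the next outer contour. We obtain $(Vy)_j=\av{\hat V_jy}$, where $\hat V_j(v)$ is the coefficient of $g_j(u)$ in \eqref{eq:H}. Now perform the integrations in \eqref{eq:H} in the order $w_j,\ldots,w_n$. By induction, the $w_k$-integration produces a rational function of the next variable with denominator $D_j\cdots D_k$. Hence $\hat V_j$ is a polynomial. Finally, $VF=\rI$ by Proposition \ref{prop:inverse}. So $\av{\hat V_jf_k/\omega_k}=\delta_{jk}\rI$, which proves \eqref{eq:Heq}.\qed

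\subsection{Proof of Theorem \ref{thm:tilted}}

Write $T=T_-$, $a=p_nf_n$, and $\eta_j=D_jf_j^{-1}f_{j-1}$. Theorem \ref{thm:main} with $b=0$, $\varphi=\rI$, and $q_i=g_j=0$, together with Lemma \ref{lm:factor}, gives
\[
\det U=\det\big(T(f_n)\,X\,T(p_n)\big),\qquad X=T(\eta_n)\cdots T(\eta_1)\,T(\phi_1)\cdots T(\phi_n).
\]
By \eqref{eq:absorb}, the operators $T(p_n),T(f_n),T(\tilde p),T(\tilde f)$ are invertible, $T(p_n)T(f_n)=T(a)$, and $T(\tilde f)T(\tilde p)=T(a^{-1})^{-1}$. Using similarity twice, we get
\[
\det U=\det\big(XT(a)\big)=\det\big(T(\tilde p)\,X\,T(\tilde f)\big)\det\big(T(a^{-1})T(a)\big).
\]
The last factor is $\det(\rI-\Pi_-a^{-1}\Pi_+a\Pi_-)=\det(\rI-\Pi_+a\Pi_-a^{-1}\Pi_+)=E(a)$.

By \eqref{eq:absorb}, $T(\tilde p)XT(\tilde f)$ is the product of the $2n$ Toeplitz operators with symbols
\[
\tilde p\eta_n,\ \eta_{n-1},\ \ldots,\ \eta_1,\ \phi_1,\ \ldots,\ \phi_{n-1},\ \phi_n\tilde f .
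\]
The successive partial products of these symbols are $A_{1-n},\ldots,A_{n-1}$, and the full product is $\tilde pa^{-1}\tilde f=\rI$. So on $\cH_-$,
\begin{equation}\label{eq:chain}
T(\tilde p)XT(\tilde f)=\Pi_-\prod_{k=1-n}^{n-1}\big(A_k\Pi_-A_k^{-1}\big),
\end{equation}
with $k$ increasing from left to right.

If $k<0$ and $k\notin\cI$, the symbol immediately to the left of the $k$-th projection is interior analytic. If $k>0$ and $k\notin\cI$, the symbol immediately to its right is exterior analytic. By \eqref{eq:absorb}, these projections can be deleted one at a time, working outward from $k=0$. The product in \eqref{eq:chain} can thus be restricted to $k\in\cI$.

It remains to pass from this product to an extended kernel. The step is the familiar one from \cite{BCR}, and we give the details. Write $A_k\Pi_-A_k^{-1}=\rI-u_kv_k$, where $u_k=A_k|_{\cH_+}$ and $v_k=\Pi_+A_k^{-1}$. Let $\mathbf u$ be the row $(\Pi_-u_k)_{k\in\cI}$, let $\mathbf v$ be the column $(v_k|_{\cH_-})_{k\in\cI}$, and let $N_{kl}=\mathbf 1_{k<l}\,v_ku_l$. Then $N$ is nilpotent, and expanding the product shows that \eqref{eq:chain} equals $\rI-\mathbf u(\rI+N)^{-1}\mathbf v$.

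Use the Fourier bases of $\cH_\pm$. Choose $\delta>0$ so that the Fourier coefficients of all $A_k^{\pm1}$ and $A_k^{-1}A_l$ are $O(e^{-2\delta|s|})$, where $s$ is the Fourier index. Take $0<\epsilon_k<\delta$ and $\Lambda=\operatorname{diag}(e^{\epsilon_kx})$. The entries of $\tilde N=\Lambda N\Lambda^{-1}$ vanish unless $k<l$, and are then $O(e^{-\delta|x-y|-(\epsilon_l-\epsilon_k)y})$. The entries of the Hankel-type operators $\tilde{\mathbf u}=\mathbf u\Lambda^{-1}$ and $\tilde{\mathbf v}=\Lambda\mathbf v$ decay exponentially in both indices. All three operators have summable entries, so they are trace class. Since $\Lambda^{-1}$ is bounded and $N\Lambda^{-1}=\Lambda^{-1}\tilde N$, we have $\mathbf u(\rI+N)^{-1}\mathbf v=\tilde{\mathbf u}(\rI+\tilde N)^{-1}\tilde{\mathbf v}$. As $\det(\rI+\tilde N)=1$,
\[
\det\big(\rI-\mathbf u(\rI+N)^{-1}\mathbf v\big)=\det\big(\rI+\tilde N-\tilde{\mathbf v}\tilde{\mathbf u}\big).
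\]
The $(k,l)$ block of $\mathbf v\mathbf u-N$ is $\Pi_+A_k^{-1}\Pi_-A_l$ for $k\ge l$, and is $-\Pi_+A_k^{-1}\Pi_+A_l$ for $k<l$. In both cases its $(x,y)$ entry is \eqref{eq:ext}.\qed

\section{Applications}\label{sec:app}

\subsection{The strong Szeg\H{o} theorem with rough coefficients}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
By Theorem \ref{thm:main}, the normalized determinant in \eqref{eq:szego} equals $\det(\varphi X)$, where $X=S\varphi^{-1}R$. Put $S_+=\sigma_1\cdots\sigma_n$ and $R_-=\rho_1\cdots\rho_n$. The blocks of $X$ on $\cH_+\oplus\cH_-$ are
\begin{align*}
X_{++}&=S_+T_+(v^n\varphi^{-1}),& X_{+-}&=S_+\Pi_+v^n\varphi^{-1}R_-,\\
X_{-+}&=\Pi_-v^n\varphi^{-1}|_{\cH_+},& X_{--}&=T_-(v^n\varphi^{-1})R_- .
\end{align*}
On the unit circle the projections $\Pi_\pm$ are orthogonal. By Lemma \ref{lm:factor} and \eqref{eq:absorb}, only ratios of consecutive functions occur in the interior of a product of the $\sigma_j$ or of the $\rho_i$. Hence
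\begin{equation}\label{eq:growth}
\|\sigma_1\cdots\sigma_m\|\le B^2\vartheta^m,\qquad \|\rho_{n-m+1}\cdots\rho_n\|\le B^2\vartheta^m,\qquad 1\le m\le n .
\end{equation}
We also have $\sigma_jT_+(v)=\rI$ and $T_-(v)\rho_i=\rI$. Write $\varphi^{-1}=\sum_kc_kv^k$.

We first treat the diagonal blocks. The terms with $k\ge0$ cancel in the differences
\[
X_{++}-T_+(\varphi^{-1})=\sum_{m\ge1}\big(\Sigma_m-T_+(v^{-m})\big)c_{-m},\qquad
X_{--}-T_-(\varphi^{-1})=\sum_{m\ge1}c_{-m}\big(\Sigma'_m-T_-(v^{-m})\big),
\]
where $\Sigma_m=S_+T_+(v^{n-m})$ and $\Sigma_m'=T_-(v^{n-m})R_-$. For $m\le n$ these are the two products in \eqref{eq:growth}, and for every $m$ their norms are at most $B^2\vartheta^m$. The operator $\Sigma_m-T_+(v^{-m})$ vanishes on $v^m\cH_+$. The operator $\Sigma'_m-T_-(v^{-m})$ has range in $\ker T_-(v^m)$. So both have rank at most $md$, and the $m$-th term of each series has trace norm $O(m\vartheta^mr^m)$, uniformly in $n$.

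For fixed $m$, the operators $\Sigma_m$ and $\Sigma_m'$ converge in norm as $n\to\infty$, to limits determined by $f$ and $p$. By the rank bound, each term of the two series converges in trace norm. Since $\vartheta r<1$, dominated convergence shows that both differences converge in trace norm, to limits depending only on $p,\varphi,f$.

We next treat the off-diagonal blocks. The operators $\Pi_+v^s\Pi_-$ and $\Pi_-v^{-s}\Pi_+$ have trace norm $d\max(s,0)$. With \eqref{eq:growth} this gives
\[
\|X_{-+}\|_1=O(r^n),\qquad \|X_{+-}\|_1=O(n\vartheta^{2n}).
\]
Since $\kappa=0$, the operators $T_\pm(\varphi^{-1})$ are Fredholm of index zero \cite{BS}. Adding finite rank operators to them, we obtain an invertible block diagonal operator $\Delta\equiv\varphi^{-1}$, independent of $n$. Then $\det(\varphi X)=\det(\varphi\Delta)\det(\Delta^{-1}X)$.

Conjugate $\Delta^{-1}X$ by $t_n\rI\oplus\rI$, where $t_n^2=r^n/(n\vartheta^{2n})$. The diagonal blocks are unchanged. Both off-diagonal blocks now have trace norm $O(\sqrt n\,(\vartheta^2r)^{n/2})$, which tends to $0$. Therefore $\det(\varphi X)$ converges to a limit that depends only on $p,\varphi,f$.

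To identify the limit, take $p_i=p$ and $f_j=f$ for all $i,j$. This choice satisfies the hypotheses, and $U$ is then a block Toeplitz matrix with symbol $a=p\varphi f$. The Szeg\H{o}--Widom theorem \cite{Wid} states that $e^{-n(\log\det a)_0}\det[a_{j-i}]_{i,j=1}^n\to E(a)$ whenever $a$ is smooth and invertible and $\det a$ has winding number zero. Since $p(0)=f(0)=\rI$, we have $e^{(\log\det a)_0}=e^{(\log\det\varphi)_0}$. This proves \eqref{eq:szego}.
\end{proof}

\begin{rmk}
As an example, take $d=1$, $p_i=1$, $f_j=1+\gamma_jv$, and $\varphi=1+s/v$, with $|\gamma_j|,|s|<1$. Then $U$ is tridiagonal, and the three-term recurrence gives $\det U=\sum_{k=0}^n\gamma_1\cdots\gamma_ks^k$. If $\gamma^{(n)}_j\to\gamma$ for each fixed $j$, with $|\gamma|<1$, this tends to $(1-\gamma s)^{-1}=E((1+\gamma v)\varphi)$, as in \eqref{eq:szego}.
\end{rmk}

\subsection{Joint distribution in the inhomogeneous DLPP}

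\begin{proof}[Proof of Theorem \ref{thm:LPP}]
We argue as in the proof of \cite[Theorem 1.13]{LT}, with distinct upper limits. Integrate \eqref{eq:density} over $x_i\in[x_{i-1},t_i]$ for $i=n,\ldots,1$, where $x_0=0$. These intervals are nonempty because $t_{i-1}\le t_i$. At the $i$-th step, the $i$-th row becomes
\[
\oint\big(e^{t_i(z-\beta_i)}-e^{x_{i-1}(z-\beta_i)}\big)\frac{\omega_{i-1}(z)}{\omega_j(z)}f_j(z)\dd z,\qquad 1\le j\le n .
\]
For $i\ge2$ the second exponential contributes a multiple of row $i-1$, which has not yet been integrated. For $i=1$ it contributes zero, as the integrand is $O(z^{-2})$. The probability is therefore $\det\big[\oint\omega_{i-1}p_if_j/\omega_j\,\dd z\big]$. Splitting the large circle into $\rC$ and $\Gamma$ puts this in the form $\det(U+M)$, with $\varphi=1$ and $b=n$. The functions $p_i,f_j$ satisfy (A1) and have no zeros on the closed interior of $\rC$. All three parts of Theorem \ref{thm:tri} apply, and the result follows.
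\end{proof}

\end{document}
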